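\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Soc}{Soc}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\q{\mathfrak q}
\def\fka{\mathfrak a}
\def\fkb{\mathfrak b}
\def\fkc{\mathfrak c}
\def\fkj{\mathfrak j}
\def\fku{\mathfrak u}
\def\fkM{\mathfrak M}
\def\e{\mathrm e}
\def\E{\mathrm E}
\def\H{\mathrm H}
\def\U{\mathrm U}
\def\R{\mathcal R}
\def\G{\mathcal G}
\def\O{\mathcal O}
\def\F{\mathcal F}
\def\C{\mathcal C}
\def\w{\omega}
\def\tA{\widetilde{A}}

\title[Gorenstein Rees algebras over arbitrary local rings]{Gorenstein Rees algebras of powers of parameter ideals over arbitrary local rings}
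\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Gorensteinness of the Rees algebra $\R(\q^n)$ for every Noetherian local ring $A$ of dimension $d\ge 2$, every parameter ideal $\q$, and every exponent $n$. Goto and Iai treated $n=d$ under the hypothesis that $\H^1_\m(A)$ has finite length and $\H^i_\m(A)=(0)$ for $i\ne 1,d$. If $\R(\q^n)$ is Gorenstein, then either $n=d-1$ and $A$ is Gorenstein, or $A$ has depth one and type $\binom{n-1}{d-1}$. The hypothesis of Goto and Iai is not automatic: the local rings that occur as the $(S_2)$-ification of $A$ when $n=d$ are exactly the quasi-Gorenstein rings with finite local cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative Noetherian local ring with maximal ideal $\m$, residue field $k$, and $d=\dim A\ge 2$. For an ideal $I$ we write $\R(I)=A[It]$ for its Rees algebra and $\G(I)$ for its associated graded ring. Let $\q=(a_1,\dots,a_d)$ be a parameter ideal. This paper determines when $\R(\q^n)$ is Gorenstein.

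Hochster and Roberts \cite{HR} found that this can happen when $A$ is not Cohen-Macaulay, and Shimoda settled the case $d=n=2$ (see \cite[Theorem 1.2]{GI}). Goto and Iai \cite[Theorem 1.1]{GI} solved the case $n=d$ under the hypothesis
\[
\H^i_\m(A)=(0)\ \text{ for } i\ne 1,d\quad\text{and}\quad \ell_A(\H^1_\m(A))<\infty. \tag{H}
\]
We shall remove both (H) and the restriction on $n$.

We need some notation. Let $\E_A$ be the injective hull of $k$, let $\mathrm r(A)=\ell_A(\Ext_A^{\depth A}(k,A))$ be the type of $A$, and let $\e_0(\q),\e_1(\q)$ be the first two Hilbert coefficients of $\q$. Let $L_n\subseteq\H^d_\m(A)$ be the submodule generated by the \v Cech classes $[1/a_1^{n_1}\cdots a_d^{n_d}]$ with $n_i\ge 1$ and $\sum n_i=n$. We put
\[
T_n=\H^d_\m(A)/L_n=\varinjlim_s A/\big((a_1^s,\dots,a_d^s)+\q^{ds-n}\big).
\]
Let $\U(b_1,\dots,b_r)=\bigcup_s(b_1,\dots,b_r):\m^s$. Fix a flat local $A$-algebra $A'$ such that $A'/\m A'$ is an algebraically closed field. One always exists, and we may take $A'=A$ if $k$ is algebraically closed.

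If $A$ is unmixed (that is, all associated primes of $\widehat A$ have dimension $d$), then $\H^1_\m(A)$ has finite length \cite[Lemma 3.1]{GN}. In that case $\tA$ denotes the ring of sections on the punctured spectrum, so that $\tA/A\cong\H^1_\m(A)$, and we set $\fkc=A:\tA=(0):_A\H^1_\m(A)$. We say that $A$ has \emph{finite local cohomology} if $\ell_A(\H^i_\m(A))<\infty$ for $i<d$; then $\tA$ is the $(S_2)$-ification of $A$. We call $\tA$ \emph{quasi-Gorenstein} if $\widehat A\otimes_A\tA$ is a canonical module of $\widehat A$. Our main result is the following.

\begin{thm}\label{main}
For each $n\ge 1$ the following three conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $\R(\q^n)$ is Gorenstein.
\item[$(2)$] Either $n=d-1$ and $A$ is Gorenstein, or $n\ge d$ and
\begin{enumerate}
\item[{\rm (i)}] $[(a_1^n,\dots,a_i^n):a_{i+1}^n]\cap\q^{ni}=(a_1^n,\dots,a_i^n)\q^{n(i-1)}$ for $0\le i<d$,
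\item[{\rm (ii)}] $T_n\cong\E_A$, and
\item[{\rm (iii)}] the one-dimensional ring $A'/\U(b_1,\dots,b_{d-1})$ is Gorenstein for every system $b_1,\dots,b_d$ of generators of $\q A'$.
\end{enumerate}
\item[$(3)$] $\R(\q^n)$ is Cohen-Macaulay, $T_n\cong \E_A$, and $(n-d+1)\e_0(\q)+2\e_1(\q)=0$.
\end{enumerate}
When this is the case, $A$ is unmixed with finite local cohomology, and $\tA$ is quasi-Gorenstein. If moreover $n\ge d$, then
\[
\depth A=1,\qquad \mathrm r(A)=\binom{n-1}{d-1},\qquad \fkc=(0):_{\tA}L_n .
\]
\end{thm}

For $i=0$, condition (i) says that $a_1$ is a non-zerodivisor. Every exponent $n\ge d$ occurs, and for $d=3$ none of (i), (ii), (iii) follows from the other two (Section 6).

There are general Gorenstein criteria due to Trung, Vi\^et, and Zarzuela \cite{TVZ} and, more recently, to Iai \cite[Theorems 1.1 and 1.5]{I}; the latter covers powers of an ideal. They assume that the Rees algebra is Cohen-Macaulay, and they are stated through the canonical module of the associated graded ring or of the extended Rees algebra. Condition (3) is close to them in spirit, and its numerical part is analogous to a criterion of Ooishi \cite{O}. The main point is condition (2), which is stated in the base ring and assumes the Cohen-Macaulayness neither of the Rees algebra nor of the blowing-up. The paper \cite{EGIM} gives further examples, all satisfying (H).

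\begin{cor}\label{cor}
\begin{enumerate}
\item[$(1)$] If $\depth A\ge 2$, then $\R(\q^n)$ is Gorenstein if and only if $A$ is Gorenstein and $n=d-1$.
\item[$(2)$] For a given ring $A$, there is at most one $n$ such that $\R(\q^n)$ is Gorenstein for some parameter ideal $\q$.
\item[$(3)$] If $d=2$, then $\R(\q^n)$ is Gorenstein if and only if $T_n\cong\E_A$.
\end{enumerate}
\end{cor}

For standard parameter ideals, assertion (1) goes back to Herrmann, Hyry, and Korb \cite[Corollary 4.7]{HHK}.

When $n=d$, condition (ii) can be replaced by conditions like those of \cite{GI}. For $A$ unmixed, let
\[
\fka=(0):_{\tA}L_d=\bigcup_{s\ge0}\,(a_1^{s+1},\dots,a_d^{s+1})\tA:_{\tA}(a_1\cdots a_d)^s
\]
be the limit closure of $\q\tA$.

\begin{thm}\label{dth}
The ring $\R(\q^d)$ is Gorenstein if and only if $A$ is unmixed, $\depth A=1$, $\fkc=\fka$, and conditions {\rm (i)} and {\rm (iii)} hold with $n=d$. When this is the case,
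\[
\ell_A(\tA/\fkc)=2\ell_A(A/\fkc)\le \e_0(\q),
\]
with equality if and only if {\rm (H)} holds.
\end{thm}

\begin{cor}\label{std}
Assume that $A$ has positive depth and finite local cohomology, and that $\q$ is standard for the $A$-module $\tA$. Then $\R(\q^d)$ is Gorenstein if and only if $\depth A=1$, $\mathrm r(A)=1$, $\fkc=\fka$, and $\tA$ is quasi-Gorenstein. The last condition may be omitted if $\tA$ is Cohen-Macaulay.
\end{cor}

Under (H) the ring $\tA$ is Cohen-Macaulay and $\fka=\q\tA$. So the last sentence recovers the criterion of Goto and Iai (see \cite[Corollary 2.12 and Proposition 2.13]{GI} for its equivalent forms).

One might hope that (H) follows from the Gorensteinness of $\R(\q^d)$, as it does for Buchsbaum rings of depth one \cite[Corollary 1.3]{GI}. It does not, and we can say exactly which local rings occur as $\tA$.

\begin{thm}\label{real}
For a Noetherian local ring $B$ of dimension $d\ge 2$, the following two conditions are equivalent.
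\begin{enumerate}
\item[$(1)$] $B\cong\tA$ for some local ring $A$ having a parameter ideal $\q$ with $\R(\q^d)$ Gorenstein.
\item[$(2)$] $B$ is quasi-Gorenstein and has finite local cohomology.
\end{enumerate}
\end{thm}

For instance, let $B$ be the local ring at the vertex of the section ring of an ample line bundle on an abelian variety of dimension $d-1$. We obtain a local domain $A$ with $\R(\q^d)$ Gorenstein and $\H^i_\m(A)\ne(0)$ for all $1\le i\le d$. The Gorensteinness of $\R(\q^d)$ does not force $\q$ to be standard either (Example \ref{ex2}).

The paper is organized as follows. Section 2 translates the problem to the blowing-up of $\q$ and derives the necessary conditions. Section 3 contains the key step, which recovers the local rings of the blowing-up from the rings in (iii). Theorem \ref{main} and Corollary \ref{cor} are proved in Section 4, and the results on the $d$th power in Section 5. Section 6 gives examples.

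\section{The blowing-up of a parameter ideal}

We first record the results that we quote. Let $x=x_1,\dots,x_d$ be a system of parameters of a local ring $B$, with multiplicity $\e(x;B)$. Let $(x)^{\lim}$ be the annihilator of the class $[1/x_1\cdots x_d]$ in the top local cohomology of $B$. It contains $(x)$ and the $\U$ of any $d-1$ of the $x_i$.

\begin{enumerate}
\item[(F1)] $(x)^{\lim}\ne B$. This is the monomial theorem \cite{Ho,An}.
\item[(F2)] $\ell(B/(x)^{\lim})\le\e(x;B)$. If $B$ is unmixed and a homomorphic image of a Cohen-Macaulay ring, equality holds exactly when $B$ is Cohen-Macaulay \cite[Theorem 9]{MQS}.
\item[(F3)] If $B$ is unmixed and $\e_1((x))\ge0$, then $B$ is Cohen-Macaulay \cite[Theorem 2.1]{G+}.
\item[(F4)] Let $B$ have finite local cohomology, of lengths $h^i$ for $i<d$. The system $x$, or the ideal $(x)$, is \emph{standard} if $\ell(B/(x))-\e(x;B)=\sum_{i<d}\binom{d-1}{i}h^i$; the same definition applies to modules. High powers of any system are standard, and so are all powers of a standard one. If $x$ is standard, then $(x)$ kills the $i$th local cohomology of $B/(x_1,\dots,x_j)$ for $i+j<d$, and $\R((x)^d)$ is Cohen-Macaulay provided $\depth B>0$ (see \cite{T}, in particular Theorems 2.1, 2.5, and 6.2). Moreover, by \cite[Theorem 5.1]{CHL},
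\[
\ell(B/(x)^{\lim})=\e(x;B)-\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i .
\]
\end{enumerate}

In Sections 2 and 3 we assume that $A$ is complete, and $[\ \ ]^\vee$ denotes the Matlis dual. Let $X=\Proj\R(\q)\subseteq\mathbb P^{d-1}_A$, so that $\O_X(1)=\q\O_X$. By analytic independence, the closed fiber of $X\to\Spec A$ is $P=\mathbb P_k^{d-1}$. Let $\eta$ be its generic point. We identify $X^\circ=X\setminus P$ with the punctured spectrum of $A$. The ideal $\q\O_X$ defines a Cartier divisor $Z$ with support $P$. Every closed point of $X$ lies on $P$, and its local ring has dimension $d$.

Let $\w_X$ be the canonical sheaf of $X$. For a coherent sheaf $\F$, duality \cite[p.~188]{L78} gives
\[
\H^i_P(X,\F)^\vee\cong\Ext^{d-i}_X(\F,\w_X)
\]
for $i=d$, and for every $i$ if $X$ is Cohen-Macaulay.

\begin{lem}\label{top}
\begin{enumerate}
\item[$(1)$] For a coherent sheaf $\F$ one has $k\otimes_A\H^{d-1}(X,\F)\cong\H^{d-1}(P,\F|_P)$. In particular, $\H^{d-1}(X,\O_X(-n))$ is minimally generated by $\binom{n-1}{d-1}$ elements, and $\H^{d-1}(X,\O_X(j))=(0)$ for $j>-d$.
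\item[$(2)$] $L_n$ depends only on $\q$ and $n$, and $T_n^\vee\cong\Gamma(X,\w_X(n))$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X$ is covered by $d$ affine open sets, $\H^d(X,-)$ vanishes and $\H^{d-1}(X,-)$ is right exact. This gives (1). Consider the exact sequence
\[
\H^{d-1}(X,\O_X(-n))\to\H^{d-1}(X^\circ,\O_X)=\H^d_\m(A)\to\H^d_P(X,\O_X(-n))\to0 .
\]
The first module is generated by the \v Cech classes of the Laurent monomials of degree $-n$ in $a_1,\dots,a_d$. Such a class is zero unless all exponents are negative. So the image of the first map is $L_n$, and (2) follows by duality.
\end{proof}

We put
\[
K=\H^d_\m(A)^\vee\quad\text{and}\quad \kappa=T_n^\vee=\{y\in K\mid y(L_n)=(0)\}.
\]
The module $\kappa$ is the $n$th term of the canonical filtration used in \cite{GI}. Condition (ii) means that $\kappa\cong A$. Recall that $K$ satisfies $(S_2)$ and that its associated primes are the primes of $A$ of dimension $d$ \cite{Ao}. Since $K/\kappa\cong L_n^\vee$ has finite length, we have $K=\Gamma(X^\circ,\w_X(n))$, and $\kappa\subseteq K$ is the restriction map. If $A$ is unmixed, then $\H^d_\m(A)=\H^d_\m(\tA)$ and $K$ are faithful $\tA$-modules. We deduce the following.

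\begin{lem}\label{y}
If $\kappa=Ay\cong A$, then $A$ is unmixed, $y:\O_X\to\w_X(n)$ is bijective on $X^\circ$, and $K=\tA y\cong\tA$. \qed
\end{lem}

We consider the condition
\[
\Gamma(X,\O_X(nj))=\q^{nj}\ \text{ and }\ \H^i(X,\O_X(nj))=(0)\ \text{ for all } i>0,\ j\ge0, \tag{$\mathrm V_n$}
\]
where the first equality means that the natural map is bijective. For $R=\R(\q^n)$, it says that $\H^i_{R_+}(R)_{\ge0}=(0)$ for all $i$. The next lemma is a standard use of the Sancho de Salas sequence (cf.\ \cite{L94}).

\begin{lem}\label{geom}
If $\R(\q^n)$ is Cohen-Macaulay, then $X$ is Cohen-Macaulay and $(\mathrm V_n)$ holds. The ring $\R(\q^n)$ is Gorenstein if and only if $X$ is Cohen-Macaulay, $\w_X(n)\cong\O_X$, and $(\mathrm V_n)$ holds.
\end{lem}

\begin{proof}
Let $\fkM$ be the graded maximal ideal of $R$, and note that $\dim R=d+1$. Apply $\mathbf R\Gamma_\m$ to the triangle
\[
\mathbf R\Gamma_{R_+}(R)_j\to R_j\to\mathbf R\Gamma(X,\O_X(nj)).
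\]
For $j\ge0$ the first term has cohomology of finite length, so $\H^i_\fkM(R)_j\cong\H^i_{R_+}(R)_j$, which vanishes for $i>d$. For $j<0$ we get $\H^{i+1}_\fkM(R)_j\cong\H^i_P(X,\O_X(nj))$. This proves the first assertion. It also shows that the graded canonical module of $R$ is
\[
\mathrm K_R=\bigoplus_{j\ge1}\Gamma(X,\w_X(nj)),
\]
whose component of degree one is $\kappa\neq(0)$. So if $R$ is Gorenstein, then $\mathrm K_R\cong R(-1)$ and $\w_X(n)\cong\O_X$.

Conversely, assume the three conditions. For $i<d$ and $j<0$ we have
\[
\H^i_P(X,\O_X(nj))^\vee\cong\H^{d-i}(X,\O_X(n(-j-1)))=(0).
\]
Hence $R$ is Cohen-Macaulay, and $\mathrm K_R\cong R(-1)$.
\end{proof}

Next we express $(\mathrm V_n)$ in $A$. The use of colon ideals for this purpose comes from \cite{AHT} and \cite{T98}.

\begin{lem}\label{colon}
Condition {\rm (i)} implies $(\mathrm V_n)$. The converse holds if $X$ is Cohen-Macaulay.
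\end{lem}

\begin{proof}
Put $I=\q^n$, $c_i=a_i^n$, $Q_i=(c_1,\dots,c_i)$, and $G=\G(I)$. Let $f_i\in G$ be the class of $c_it$, put $G^{(i)}=G/(f_1,\dots,f_i)G$, and write $\H^l$ for $\H^l_{G_+}$. Note that $I^d=Q_dI^{d-1}$. For $j\ge0$ there is a long exact sequence
\[
\cdots\to\H^l_{R_+}(R)_{j+1}\to\H^l_{R_+}(R)_j\to\H^l(G)_j\to\cdots,
\]
and $\H^l_{R_+}(R)_j=(0)$ for $j\gg0$. So $(\mathrm V_n)$ holds if and only if $\H^l(G)_{\ge0}=(0)$ for all $l$. Also, whenever $(0):_{G^{(i)}}f_{i+1}$ has finite length, we have for $l\ge0$ the exact sequence
\begin{equation}\label{les}
\H^l(G^{(i)})_j\to\H^l(G^{(i+1)})_j\to\H^{l+1}(G^{(i)})_{j-1}\xrightarrow{f_{i+1}}\H^{l+1}(G^{(i)})_j .
\end{equation}

Assume (i). We show by induction on $j-i\ge0$ that
\begin{equation}\label{ij}
(Q_i:c_{i+1})\cap I^j=Q_iI^{j-1}\qquad(0\le i<d).
\end{equation}
The case $j=i$ is (i). Let $z\in(Q_i:c_{i+1})\cap I^{j+1}$. The case $(i,j)$ gives $z\in Q_i$. Hence $z\in Q_{i+1}\cap I^{j+1}=Q_{i+1}I^j$, by the case $(i+1,j+1)$, or by $I^d=Q_dI^{d-1}$ if $i+1=d$. Write $z=z'+c_{i+1}w$ with $z'\in Q_iI^j$ and $w\in I^j$. Then $w\in (Q_i:c_{i+1})\cap I^j=Q_iI^{j-1}$, so $z\in Q_iI^j$, as required.

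Now let $j\ge i$, and let $z\in I^j$ satisfy $c_{i+1}z\in Q_iI^j+I^{j+2}$. As $Q_{i+1}\cap I^{j+2}=Q_{i+1}I^{j+1}$, there is $z'\in I^{j+1}$ with $c_{i+1}(z-z')\in Q_i$. By \eqref{ij}, $z\in Q_iI^{j-1}+I^{j+1}$. Thus $f_{i+1}$ is injective on $G^{(i)}_{\ge i}$. We claim that $\H^l(G^{(i)})_{\ge i}=(0)$ for all $l$. This is clear for $i=d$. If it holds for $i+1$, then by \eqref{les} and what we just proved, $f_{i+1}$ is injective on every $\H^l(G^{(i)})_{\ge i}$, and so these modules vanish. The case $i=0$ is $(\mathrm V_n)$.

Conversely, assume $(\mathrm V_n)$ and that $X$ is Cohen-Macaulay. At a closed point where $c_1t,\dots,c_it$ vanish, their local equations and that of $Z$ form part of a system of parameters, hence a regular sequence in any order. So each $(0):_{G^{(i)}}f_{i+1}$ has finite length, and $X_i=\Proj R/(c_1t,\dots,c_it)R$ has no associated point on $P$. An element of $Q_i\cap I^j$ defines a section of $\O_{X_i}(nj)$ that vanishes on $X^\circ$, and hence is zero. Therefore $Q_i\cap I^j=Q_iI^{j-1}$ for $j\gg0$.

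By \eqref{les} and ascending induction on $i$, we have $\H^l(G^{(i)})_{\ge i}=(0)$ for all $l$. So $f_{i+1}$ is injective on $G^{(i)}_{\ge i}$. If $z\in(Q_i:c_{i+1})\cap I^j$ with $j\ge i$, then $c_{i+1}^sz\in Q_iI^{j+s-1}$ for $s\gg0$, whence $z\in Q_iI^{j-1}+I^{j+1}$. Iterating from $j=i$ and using Krull's intersection theorem, we obtain (i).
\end{proof}

\begin{lem}\label{num}
Assume that $X$ is Cohen-Macaulay and $\kappa=Ay\cong A$. Then $y:\O_X\to\w_X(n)$ is bijective if and only if $(n-d+1)\e_0(\q)+2\e_1(\q)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{y}, the map $y$ is injective and its cokernel $\C$ is supported on $P$. The Hilbert polynomial of $Z$ is
\[
h(j)=\e_0(\q)\binom{j+d-1}{d-1}-\e_1(\q)\binom{j+d-2}{d-2}+\cdots .
\]
Since $\w_X|_Z=\w_Z(1)$, the snake lemma and Serre duality on $Z$ give
\begin{align*}
\chi(\C(j))-\chi(\C(j+1))&=\chi(\w_Z(n+j+1))-\chi(\O_Z(j))\\
&=(-1)^{d-1}h(-j-n-1)-h(j)\\
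&=\big[(n-d+1)\e_0(\q)+2\e_1(\q)\big]\frac{j^{d-2}}{(d-2)!}+\text{lower terms}.
\end{align*}
So the bracket vanishes if and only if $\dim\C<d-1$. The latter forces $\C=0$, because a nonzero stalk of $\C$ at a closed point has depth at least $d-1$.
\end{proof}

\begin{prop}\label{nec}
If $\R(\q^n)$ is Gorenstein, then condition $(3)$ and the last assertions of Theorem \ref{main} hold, and $\H^1_\m(A)\cong L_n^\vee$. If moreover $n<d$, then $n=d-1$ and $A$ is Gorenstein.
\end{prop}

\begin{proof}
By Lemma \ref{geom} we have $\kappa=Ay\cong A$ for a generator $y$ of $\w_X(n)$. So (3) follows from Lemma \ref{num}. By Lemma \ref{y}, $A$ is unmixed and $K=\tA y\cong\tA$. Hence $\tA/A\cong K/\kappa\cong L_n^\vee$. For $x\in\tA$, the conditions $x\in\fkc$, $xK\subseteq\kappa$, and $xL_n=(0)$ are equivalent.

Since $\mathbf R\Gamma(X,\O_X)=A$, we have
\[
\H^i_\m(A)\cong\H^i_P(X,\O_X)\cong\H^{d-i}(X,\O_X(-n))^\vee,
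\]
which has finite length for $i<d$. By Lemma \ref{top}, the socle of $\H^1_\m(A)$ has length $\binom{n-1}{d-1}$. This gives the depth and the type when $n\ge d$.

If $n<d$, then $\e_1(\q)\ge0$ by (3), so $A$ is Cohen-Macaulay by (F3). Then $\e_1(\q)=0$, whence $n=d-1$, and $A=\tA\cong K$.
\end{proof}

\section{One-dimensional sections}

In this section $n\ge d$. Let $b_1,\dots,b_d$ generate $\q$, and let $p\in P$ be the rational point at which $b_1t,\dots,b_{d-1}t$ vanish. We put
\[
x_i=b_i/b_d\ \ (i<d),\qquad x_d=b_d,\qquad D=A[x_1,\dots,x_{d-1}]\subseteq A_{b_d}.
\]
Then $\O=\O_{X,p}$ is a localization of $D$, and $x=x_1,\dots,x_d$ is a system of parameters of $\O$. Let
\[
\fku=\U(b_1,\dots,b_{d-1})\quad\text{and}\quad\fkb=\fku+b_dA .
\]
The ring $A/\fku$ is Cohen-Macaulay of dimension one, so it is Gorenstein exactly when $A/\fkb$ is. Such rings appear in \cite[Proposition 2.13]{GI}. Finally, let
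\[
\theta=\left[\frac1{b_1\cdots b_{d-1}b_d^{\,n-d+2}}\right]\in\H^d_\m(A)\quad\text{and}\quad\lambda=b_d\theta\in L_n .
\]
Since $\fku\theta=(0)$, we have $\fkb\theta\subseteq L_n$.

\begin{lem}\label{curve}
The map $A\to\O/(x_1,\dots,x_{d-1})$ is surjective, and $\ell_A(A/\fkb)\ge\e(x;\O)$. If $\O$ is Cohen-Macaulay, then $\O/(x_1,\dots,x_{d-1})\cong A/\fku$.
\end{lem}

\begin{proof}
The ring $D/(x_1,\dots,x_{d-1})$ is a quotient $A/\fku'$ of $A$. It is therefore local and equals $\O/(x_1,\dots,x_{d-1})$. Inverting $b_d$ turns it into $A_{b_d}/(b_1,\dots,b_{d-1})$, so $\fku/\fku'=\H^0_\m(A/\fku')$. This gives the last assertion, and also $\ell_A(A/\fkb)=\e(b_d;A/\fku')\ge\e(x;\O)$.
\end{proof}

The following proposition is the key to Theorem \ref{main}. The colon $A:\m$ is taken in $\tA$.

\begin{prop}\label{key}
Assume that $A$ is unmixed, that $A/\fku$ is Gorenstein, and that $\xi\lambda\notin L_n$ for some $\xi\in A:\m$. Then $\O$ is Gorenstein.
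\end{prop}

\begin{proof}
Consider the map $A/\fkb\to T_n$ that sends $1$ to the class of $\theta$. The element $b_d\xi\in A$ lies in $\fkb:\m$, and $b_d\xi\theta=\xi\lambda\notin L_n$. So the map is nonzero on the socle. As $A/\fkb$ is Gorenstein, the map is injective, that is,
\begin{equation}\label{inj}
\fkb=L_n:_A\theta .
\end{equation}

Let $c\in A$ be an element whose image in $\O$ lies in $(x)^{\lim}$. The ideals $(x_1^{s+1},\dots,x_d^{s+1})D$ are primary to the maximal ideal of $p$. So for some $s$ we can write
\[
c\,(x_1\cdots x_d)^s=\sum_{i=1}^dg_ix_i^{s+1}\quad\text{with } g_i\in D.
\]
Divide by $b_d^{\,n}(x_1\cdots x_d)^{s+1}$ in $A_{b_1\cdots b_d}$ and take classes in $\H^d_\m(A)$. The left side becomes $c\theta$. For $i<d$ the $i$th term on the right has no $b_i$ in its denominator, so its class is zero. The last term becomes $g_d/b_d^{\,n}(x_1\cdots x_{d-1})^{s+1}$. This is an $A$-linear combination of Laurent monomials of degree $-n$ in $b_1,\dots,b_d$, so its class lies in $L_n$. Hence $c\in\fkb$ by \eqref{inj}.

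By Lemma \ref{curve} we conclude that
\[
\ell(\O/(x)^{\lim})\ge\ell_A(A/\fkb)\ge\e(x;\O).
\]
The ring $\O$ is a homomorphic image of a regular ring. It has no embedded primes, since $A$ has none. Each of its components is the local ring at a closed point of the blowing-up of $\q$ on a component of $A$, and so has dimension $d$. Thus $\O$ is unmixed, and it is Cohen-Macaulay by (F2). By Lemma \ref{curve} it is Gorenstein.
\end{proof}

\begin{lem}\label{xi}
If $\kappa=Ay\cong A$, then there is $\xi\in A:\m$ such that $\xi\lambda\notin L_n$ and $\xi y\notin\kappa$.
\end{lem}

\begin{proof}
The element $b_d^{\,n-d}\lambda$ generates $L_d$, which is nonzero by (F1), and $b_d^{\,n-d}L_n\subseteq L_d$. Hence $\lambda\notin\m L_n$ by Nakayama's lemma. Choose $\varphi\in K$ with $\varphi(\m L_n)=(0)$ and $\varphi(\lambda)\ne0$. By Lemma \ref{y}, $\varphi=\xi y$ for some $\xi\in\tA$. From $\m\varphi\subseteq\kappa=Ay$ we get $\xi\in A:\m$. Both assertions now follow from $y(\xi\lambda)=\varphi(\lambda)\neq0$.
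\end{proof}

\begin{lem}\label{generic}
Assume that $A$ is unmixed and $X$ is Gorenstein. If $y\in\kappa$ and $\xi y\notin\kappa$ for some $\xi\in A:\m$, then $y$ generates $\w_X(n)$ at $\eta$.
\end{lem}

\begin{proof}
The maximal ideal of $\O_{X,\eta}$ is generated by $\m$. If $y\in\m\,\w_X(n)_\eta$, then the section $\xi y$ on $X^\circ$ extends to a neighborhood of $\eta$. It is then defined outside a closed set of codimension at least two. So it extends to $X$, contrary to $\xi y\notin\kappa$.
\end{proof}

\section{Proof of the main theorem}

Let $A''$ be the completion of $A'$. Conditions (1), (3), (i), and (ii) are unchanged on passing from $A$ to $\widehat A$ or to $A''$. For (ii), note that $T_n$ and $\E_A$ commute with these base changes. If $T_n\otimes_AA''\cong\E_{A''}$, then $T_n$ has a simple socle and embeds in $\E_A$. The embedding becomes an injective endomorphism of the Artinian module $\E_{A''}$, so it is bijective.

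\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{nec}, applied to $\widehat A$, gives $(1)\Rightarrow(3)$ and the last assertions. The implication $(3)\Rightarrow(1)$ follows from Lemmas \ref{geom} and \ref{num}. For the rest we replace $A$ by $A''$.

$(1)\Rightarrow(2)$. By Proposition \ref{nec} we may assume $n\ge d$, and (ii) holds. Condition (i) follows from Lemmas \ref{geom} and \ref{colon}. Since $X$ is Gorenstein, (iii) follows from Lemma \ref{curve}.

$(2)\Rightarrow(1)$. If $A$ is Gorenstein and $n=d-1$, then $\R(\q^n)$ is Cohen-Macaulay, $T_n=\H^d_\m(A)\cong\E_A$, and $\e_1(\q)=0$. So (3) holds.

Let $n\ge d$, and write $\kappa=Ay\cong A$. Then $A$ is unmixed. Every closed point $p$ of $X$ is rational, so it arises as in Section 3 from a system of generators of $\q A'$. By (iii), Lemma \ref{xi}, and Proposition \ref{key}, the ring $\O_{X,p}$ is Gorenstein. Thus $\w_X(n)$ is invertible. The section $y$ generates it on $X^\circ$ by Lemma \ref{y}, and at $\eta$ by Lemmas \ref{xi} and \ref{generic}. Hence $y$ has no zero of codimension at most one, and so it has no zero at all. Since (i) implies $(\mathrm V_n)$, the ring $\R(\q^n)$ is Gorenstein by Lemma \ref{geom}.
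\end{proof}

The proof shows that it suffices to check (iii) for one system $b_1,\dots,b_d$ at each closed point of $\mathbb P^{d-1}$.

\begin{proof}[Proof of Corollary \ref{cor}]
Assertions (1) and (2) follow from Theorem \ref{main}, since $\binom{n-1}{d-1}$ is strictly increasing for $n\ge d$. For (3), let $A$ be complete, $d=2$, and $\kappa=Ay\cong A$. By Lemma \ref{y} we have an exact sequence
\[
0\to\O_X\xrightarrow{y}\w_X(n)\to\C\to0
\]
with $\C$ supported on $P$. As $\H^1(X,\O_X)=(0)$ by Lemma \ref{top}, we get $\Gamma(X,\O_X)=A$ and $\Gamma(X,\C)=(0)$. So no closed point is associated to $\C$. Since $\w_X$ has depth two at closed points, $X$ is Cohen-Macaulay.

Dualizing the sequence into $\w_X(n)$ gives $\mathcal Ext^1(\C,\w_X(n))\cong\C$. Hence
\[
\H^1(X,\C(-n))^\vee\cong\Gamma(X,\C)=(0).
\]
So $\C$ is $0$-regular on $\mathbb P^1_A$ in the sense of Castelnuovo and Mumford. It is therefore generated by its global sections, and $\C=0$. The sheaf $\O_X$ is also $0$-regular by Lemma \ref{top}, which together with $\Gamma(X,\O_X)=A$ yields $(\mathrm V_n)$. Lemma \ref{geom} completes the proof.
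\end{proof}

\section{The $d$th power}

In this section $n=d$. For any generators $b_1,\dots,b_d$ of $\q$, we have $\lambda=[1/b_1\cdots b_d]$ and $L_d=A\lambda$. If $A$ is unmixed, then $\tA\lambda\cong\tA/\fka$.

\begin{proof}[Proof of Theorem \ref{dth}]
The conditions are necessary by Theorem \ref{main}. To prove that they are sufficient, we replace $A$ by $A''$. This preserves unmixedness, which is equivalent to $\dim\H^i_\m(A)^\vee<i$ for all $i<d$.

Choose $\xi\in(A:\m)\setminus A$. Since $\fka\subseteq A$, we have $\xi\lambda\notin A\lambda$ for every system of generators. So $X$ is Gorenstein by (iii) and Proposition \ref{key}. Choose $y\in K$ with $y(L_d)=(0)$ and $y(\xi\lambda)\ne0$. Then $y\in\kappa$ and $\xi y\notin\kappa$. By Lemma \ref{generic}, $y$ restricts to a nonzero section of $\w_X(d)|_P\cong\O_P(j)$, so $j\ge0$.

On the other hand, $(\mathrm V_d)$ holds by (i). Hence $\H^{d-1}(X,\w_X)\cong\H^1_\m(A)^\vee\ne(0)$. Lemma \ref{top} gives $\H^{d-1}(P,\O_P(j-d))\ne(0)$, so $j=0$. Thus $y$ has no zero on $P$, and $\w_X(d)\cong\O_X$. By Lemma \ref{geom}, $\R(\q^d)$ is Gorenstein.

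For the last assertion let $A$ be complete. By Proposition \ref{nec} we have $\tA/A\cong L_d^\vee\cong(A/\fkc)^\vee$, whence $\ell_A(\tA/\fkc)=2\ell_A(A/\fkc)$. Apply (F2) to the local factors of $\tA$. We get $\ell_A(\tA/\fka)\le\e_0(\q)$, with equality exactly when $\tA$ is Cohen-Macaulay, that is, when (H) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{std}]
The conditions are necessary by Theorem \ref{main}. Conversely, let $A$ be complete with $\depth A=1$, $\mathrm r(A)=1$, and $\fkc=\fka$. Assume that $\tA$ is quasi-Gorenstein or Cohen-Macaulay. We verify (ii), (i), and (iii) in turn.

Let $\kappa_0=\{y\in K\mid y(\tA\lambda)=(0)\}$. Then $\kappa/\kappa_0\cong(\tA/A)^\vee$ is cyclic, so $\kappa=Ay+\kappa_0$ for some $y$. The submodule of $\H^d_\m(A)$ on which $\tA\kappa$ vanishes is the largest $\tA$-submodule of $A\lambda$, namely $\fkc\lambda=(0)$. Hence
\[
K=\tA\kappa=\tA y+\kappa_0 .
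\]
We have $\kappa_0=\fka K$. If $K\cong\tA$, this holds because $K/\kappa_0\cong(\tA/\fka)^\vee$ has annihilator $\fka$. If $\tA$ is Cohen-Macaulay, it holds because $\fka=\q\tA$ and $\tA\lambda=(0):_{\H^d_\m(A)}\q$. As $\fka=\fkc\subseteq\m$, Nakayama's lemma gives $K=\tA y$. Therefore $\kappa=Ay+\fkc y=Ay\cong A$, which is (ii).

If $\sum a_i\beta_i=0$ with $\beta_i\in\tA$, then every $\beta_i$ lies in $\fka\subseteq A$. Hence $\q\tA/\q\cong(\tA/A)^d$, and
\[
\ell_A(A/\q)=\ell_A(\tA/\q\tA)+(d-1)\,\ell_A(\H^1_\m(A)).
\]
Since $\q$ is standard for $\tA$, this shows that it is standard for $A$. So $\R(\q^d)$ is Cohen-Macaulay by (F4), and (i) holds by Lemmas \ref{geom} and \ref{colon}.

For (iii) we pass to $A''$. Let $b_1,\dots,b_d$ generate $\q$. Both this system and $b_1,\dots,b_{d-1},b_d^2$ are standard, so the last formula in (F4) gives
\[
\ell_A(A\theta/A\lambda)=2\e_0(\q)-\e_0(\q)=\e_0(\q).
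\]
Since $A$ has finite local cohomology, $b_1,\dots,b_d$ is filter regular, and $\ell_A(A/\fkb)=\e_0(\q)$ as well. Hence $A/\fkb\cong A\theta/A\lambda\subseteq T_d\cong\E_A$, and $A/\fkb$ is Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
The implication $(1)\Rightarrow(2)$ is contained in Theorem \ref{main}. Assume (2). We shall obtain $A$ from a subring of an Artinian quotient of $B$ that equals its own orthogonal complement.

\smallskip
\emph{Step 1: the parameters.} Let $W_0\subseteq\widehat B$ be a coefficient ring, and let $\pi\in B$ be the image of the characteristic of the residue field. By prime avoidance, there is a nonunit $z\in B$ lying in exactly those minimal primes that do not contain $\pi$. Then $x_d=\pi+z$ lies in no minimal prime, and $\pi\in\sqrt{x_dB}$. Extend $x_d$ to a system of parameters $x=x_1,\dots,x_d$, and raise its members to powers so that it is standard.

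The ideals $W_0\cap(x_1^s,x_2,\dots,x_d)^{\lim}\widehat B$ decrease with $s$ and contain a fixed power of $\pi$. So they stabilize. Replacing $x_1$ by a power, we may assume that
\begin{equation}\label{W}
W_0\cap(x)^{\lim}\widehat B=W_0\cap\fka\widehat B,\quad\text{where }\fka=(x_1^2,x_2,\dots,x_d)^{\lim}.
\end{equation}
Put $\overline B=B/\fka$. This ring is nonzero by (F1) and embeds in the top local cohomology $\E_B$ of $B$. So it is Artinian Gorenstein.

\smallskip
\emph{Step 2: an ideal equal to its annihilator.} Let $J=\U(x_1,\dots,x_{d-1})\overline B$. Since
\[
\U(x_1,\dots,x_{d-1})^2\subseteq\U(x_1^2,x_2,\dots,x_{d-1})\subseteq\fka,
\]
we have $J^2=(0)$. Let $e=\e(x;B)$, and let $h^i$ be as in (F4). As $B$ is quasi-Gorenstein, $h^0=h^1=0$ and $h^i=h^{d+1-i}$ for $2\le i\le d-1$ \cite[Section 3.1]{S}. Putting $h=\sum_{i=2}^{d-1}\binom{d-2}{i-1}h^i$, we get $\sum_{i=2}^{d-1}\binom{d-1}{i-1}h^i=2h$. So $\ell(\overline B)=2e-2h$ by (F4).

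Let $C=B/\U(x_2,\dots,x_{d-1})$. This ring has dimension two and positive depth. By (F4), the long exact sequences of local cohomology obtained on dividing by $x_2,\dots,x_{d-1}$ break into short ones below the top degree. They show that $\widetilde C/C$, the first local cohomology of $C$, has length $h$. This module is killed by $x_1$ and $x_d$, again by (F4). Hence $x_1\widetilde C$ and $x_d\widetilde C$ are ideals of $C$. They lie in the images of $\U(x_1,\dots,x_{d-1})$ and of $\U(x_2,\dots,x_d)\subseteq\fka$, respectively. As $\widetilde C$ is Cohen-Macaulay, we obtain
\[
\ell(\overline B/J)\le\ell\big(C/(x_1,x_d)\widetilde C\big)=e-h=\tfrac12\,\ell(\overline B).
\]
Since $J\subseteq(0):J$ and $\ell((0):J)=\ell(\overline B/J)$, it follows that $J=(0):J$.

\smallskip
\emph{Step 3: the subring.} Let $W$ be the image of $W_0$ in $\overline B$. It is an Artinian principal ideal ring, hence self-injective. By \eqref{W} we have $W\cap J=(0)$, while $\Soc\overline B\subseteq J$. So there is a $W$-linear map $\tau:\overline B\to W$ with $\tau(W)=(0)$ and $\tau(\Soc\overline B)\ne(0)$. The symmetric form $(u,v)\mapsto\tau(uv)$ is perfect, and it satisfies $J^\perp=J$ and $W\subseteq W^\perp$. Put
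\[
\Lambda=W+(J\cap W^\perp).
\]
This is a subring, as $J^2=(0)$. Moreover $\Lambda^\perp=W^\perp\cap(J+W)=\Lambda$. Therefore $\overline B/\Lambda\cong\Hom_W(\Lambda,W)\cong\E_\Lambda$ as a $\Lambda$-module.

Let $A$ be the preimage of $\Lambda$ in $B$. Then $B$ is module-finite over $A$, so $A$ is a Noetherian local ring by the Eakin-Nagata theorem. The $A$-module $B/A\cong\E_\Lambda$ has finite length, a simple socle, and annihilator $\fka$. Since $\depth B\ge2$, we get $\tA=B$, $\depth A=1$, $\mathrm r(A)=1$, and $\fkc=\fka$. The ideal $\q=(x_1^2,x_2,\dots,x_d)A$ is standard for $B$. So $\R(\q^d)$ is Gorenstein by Corollary \ref{std}.
\end{proof}

\section{Examples}

Let $k$ be algebraically closed, and let $S=k[[x_1,\dots,x_d]]$ with maximal ideal $\n$. We consider local module-finite extensions $A$ of $S$, with $a_i=x_i$. We assume that the $S$-module $A$ is the completion of a graded $k[x_1,\dots,x_d]$-module $N$ that is generated in degree $0$ and has finite local cohomology. Then $\G(\q)\cong N$, so $X$ is Cohen-Macaulay. For $n\ge d$ the conditions of Theorem \ref{main} read as follows.

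\begin{itemize}
\item Over $k[x_1^n,\dots,x_d^n]$, the module $\G(\q^n)$ is $N$ with $N_j$ placed in degree $\lfloor j/n\rfloor$. By Lemma \ref{colon} and its proof, (i) holds if and only if all local cohomology of $N$ lies in negative degrees. The top local cohomology always does.
\item We have $T_n=A\otimes_S(\n^{n-d+1})^\vee$. So (ii) means $\Hom_S(A,\n^{n-d+1})\cong A$ as an $A$-module.
\item It suffices to test (iii) on linear forms $b_1,\dots,b_d$. Then $A/\fku$ is $A\otimes_SV$ modulo torsion, where $V=S/(b_1,\dots,b_{d-1})=k[[b_d]]$.
\end{itemize}

\begin{ex}\label{ex1}
For $n\ge d$, let $A=S\oplus\n^{n-d+1}\sqrt{x_1}\subseteq k[[\sqrt{x_1},x_2,\dots,x_d]]$. Then $\R(\q^n)$ is Gorenstein. The case $n=d=2$ is the example of Hochster and Roberts.
\end{ex}

\begin{proof}
Put $m=n-d+1$. The only local cohomology of $N$ below the top is $(S/\n^m)(m)$, so (i) holds. The projection onto the second summand freely generates the $A$-module $\Hom_S(A,\n^m)\cong\n^m\oplus S$. Each $A/\fku$ is free of rank two over $V$, and hence Gorenstein.
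\end{proof}

Now let $n=d\ge3$. Let $\fkj$ be an $\n$-primary ideal minimally generated by forms $g_1,\dots,g_r$ of degree $s$, and let $M\subseteq\n S^r$ be their module of syzygies. Then $M$ is reflexive. Since $\Ext^1_S(\fkj,S)=(0)$, its dual is $M^*=S^r/S(g_1,\dots,g_r)$. We put
\[
A=S\oplus M\oplus M^*\oplus\n,
\]
where the only nonzero product among the last three summands is the evaluation $M\times M^*\to\n$.

\begin{ex}\label{ex2}
\begin{enumerate}
\item[$(1)$] Let $\fkj=\n^s$. Then {\rm (ii)} and {\rm (iii)} hold, while {\rm (i)} holds if and only if $s\le d-1$. For $2\le s\le d-1$, the ring $\R(\q^d)$ is Gorenstein although $\q$ is not standard.
\item[$(2)$] Let $d=3$ and $\fkj=(x_1^2,x_2^2,x_3^2)$. Then {\rm (i)} and {\rm (ii)} hold, but {\rm (iii)} fails.
\end{enumerate}
\end{ex}

\begin{proof}
In both cases the projection onto $\n$ freely generates the $A$-module $\Hom_S(A,\n)\cong\n\oplus M^*\oplus M\oplus S$, so (ii) holds.

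The module $M$ is generated in a single degree $\delta$, where $\delta=s+1$ in (1) and $\delta=4$ in (2). Below the top, the local cohomology of $N$ has three contributions. The summand $\n$ gives $k(1)$, and $M$ gives $\H^2_\n(M)(\delta)=(S/\fkj)(\delta)$; both lie in negative degrees. The third is
\[
\H^{d-1}_\n(M^*)=\big((0):_{\H^d_\n(S)}\fkj\big)(-s),
\]
whose top degree is $s-d$. This proves the assertions about (i). In (1), the ideal $\q$ does not kill $\H^2_\m(A)\supseteq S/\n^s$ when $s\ge2$, so it is not standard.

To check (iii) in (1), index the basis $\{e_u\}$ of $S^r$ by the monomials $u$ of degree $s$ in $b_1,\dots,b_d$. Modulo torsion, $M^*\otimes_SV$ is free on the $e_u$ with $u\ne b_d^s$, and $M\otimes_SV$ is the image of $M$ in $V^r$. This image lies in $\bigoplus_{u\ne b_d^s}b_dVe_u$. It equals this sum, because $b_de_u-b_ie_{ub_d/b_i}\in M$ whenever $b_i$ divides $u$ and $i<d$. So multiplication, followed by the last projection, is a perfect pairing $A/\fku\times A/\fku\to b_dV$. Hence $A/\fku$ is Gorenstein.

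In (2), take $b_i=x_i$. The image of $M$ in $V^3$ lies in $x_3^2V^3$. So $A/\fkb$ has length $6$ and its maximal ideal has square zero. It is not Gorenstein.
\end{proof}

Finally, if $A$ is Gorenstein and $n\ge d$, then (i) and (iii) hold, but $\R(\q^n)$ is not Gorenstein by Corollary \ref{cor}. So condition (ii) cannot be omitted either.

\end{document}
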